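\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[nosort]{cite}
\allowdisplaybreaks
\newcommand{\order}[1]{{\cal O}\left(#1\right)}
\newcommand{\msbar}{\overline{\rm MS}}
\newcommand{\nf}{n_f}
\newcommand{\z}[1]{\zeta_{#1}}
\newcommand{\f}[2]{\tfrac{#1}{#2}}
\newcommand{\nnb}{\nonumber}

\title{Quartic and sextic mass corrections to $R_{\rm had}$\\
beyond $\order{\alpha_s^3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $m^4/s^2$ corrections to hadron production in electron positron
annihilation are extended beyond order $\alpha_s^3$, in full QCD and for
any number of flavors. In order $\alpha_s^4$ all terms containing
$\ln(m^2/s)$ and all terms containing $\pi$ are obtained analytically,
for the vector current and for the non-singlet axial current. One
$\pi$-free constant per channel remains undetermined. The three highest
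powers of the mass logarithm are summed to all orders, which gives the
complete third order prediction at arbitrary fixed
$\alpha_s\ln(m^2/s)$. For the $m^6/s^3$ corrections the leading
logarithms are summed to all orders through the mixing of four-quark
operators. The size of the new quartic terms is given for charm, bottom
and top production.
\end{abstract}

Few observables in QCD are known as accurately as the ratio $R(s)$ of the
hadronic to the muonic cross section in $e^+e^-$ annihilation. For
massless quarks its perturbative series has been calculated through
$\order{\alpha_s^4}$~\cite{BCK08}, and the same order has been reached
for the $m^2/s$ correction to the vector current rate~\cite{BCK04}. A few
GeV above the charm and bottom thresholds, and for top quarks at a future
collider, higher powers of the mass matter as well.

The quartic terms were obtained in $\order{\alpha_s^2}$ by Chetyrkin and
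K\"uhn~\cite{CK94} and in $\order{\alpha_s^3}$ by Chetyrkin, Harlander
and K\"uhn~\cite{CHK}. The latter authors found that the first, second
and third order corrections are of similar size. Higher powers of $m^2/s$
are known analytically at three loops~\cite{CHKS,HS}. At four loops the
mass dependence was first approximated by Pad\'e methods~\cite{Pade} and
has since been computed numerically~\cite{Chen}. All these calculations
end at or before $\order{\alpha_s^3}$. To our knowledge the quartic and
sextic terms have not been evaluated beyond this order in full QCD.

In this paper three results are derived:
\begin{itemize}
\item[(i)] the $\alpha_s^4m^4/s^2$ term, up to a constant which contains
neither mass logarithms nor $\pi$;
\item[(ii)] all terms $\alpha_s^n\ln^k(m^2/s)\,m^4/s^2$ with $k\ge n-3$;
\item[(iii)] all non-singlet terms $\alpha_s^n\ln^n(m^2/s)\,m^6/s^3$.
\end{itemize}
The method is the operator product expansion (OPE) combined with the
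renormalization group (RG), as in~\cite{CK94,CHK}. The observation that
mass logarithms can be summed in this way is due to
Refs.~\cite{BG,CS}. To reach $\order{\alpha_s^4}$ one needs the three-loop
coefficient of the gluon condensate~\cite{Har,BHS}, which does not enter
$R$ in lower orders. The powers of $\pi$ from analytic continuation are
found as in the massless case~\cite{KS}. The remaining ones follow from
the structure of even zeta values in massless propagators, established by
Baikov and Chetyrkin~\cite{nopi}.

We consider one quark $Q$ of $\msbar$ mass $m$ and $\nf-1$ massless quarks
$q$. In the notation of~\cite{CHK},
\begin{equation}
R^{(v)}=3\Big(\sum_q v_q^2\,r_q+v_Q^2\,r_Q^{(v)}+r^{(v)}_{\rm sing}\Big),
\end{equation}
and likewise for the axial current. In $r_q$ the current couples to a
massless quark and in $r_Q^{(v/a)}$ to the massive one. These three
non-singlet channels will be labelled $q$, $v$ and $a$. Unless stated
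otherwise $\mu^2=s$, and
\begin{equation}
a=\frac{\alpha_s}{\pi},\qquad x=\frac{m^2}{s},\qquad
l=\ln\frac{m^2}{\mu^2}.
\end{equation}
In each channel the quartic term is written as
$r_4=x^2\sum_k a^k r^{(k)}(l)$. The coefficients with $k\le3$ are those
of~\cite{CHK}. Besides zeta values we shall meet
\begin{equation}
B_4=16\,{\rm Li}_4(\f12)+\f23\ln^42-4\z2\ln^22-\f{13}{2}\z4\approx-1.76280 .
\end{equation}

The fourth order coefficients are
\begin{align}
r_q^{(4)}={}&K_q+\z2\Big[-\f{2049}{4}+\f{1833}{2}\z3
 +\nf\big(\f{3775}{72}-\f{254}{3}\z3\big)
 +\nf^2\big(-\f{13}{9}+2\z3\big)\Big]+\f43\z4-\f29B_4\nnb\\
&+l\,\Big[-\f{52805}{576}+\f{363}{8}\z2-\f{2239}{6}\z3+\f{275}{2}\z5
 +\nf\big(\f{13367}{864}-\f{11}{2}\z2+\f{515}{18}\z3-\f{25}{3}\z5\big)\nnb\\
&\qquad+\nf^2\big(-\f23+\f16\z2-\f19\z3\big)\Big]\nnb\\
&+l^2\Big[\f{41}{12}+44\z3+\nf\big(\f{85}{144}-\f83\z3\big)\Big]
 +l^3\Big[-\f92+\f19\nf\Big]\label{eq:rq}\\
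\approx{}&K_q+971.42-81.167\,\nf+1.5786\,\nf^2
 +l\,(-323.03+32.175\,\nf-0.52607\,\nf^2)\nnb\\
&+l^2(56.307-2.6152\,\nf)+l^3(-4.5+0.11111\,\nf),\nnb\\[1em]
r_v^{(4)}={}&K_v+\z2\Big[\f{222275}{4}-\f{24235}{2}\z3
 +\nf\big(-\f{106669}{18}+890\z3\big)\nnb\\
&\qquad+\nf^2\big(\f{73621}{432}-\f{272}{9}\z3\big)
 +\nf^3\big(-\f{32}{27}+\f49\z3\big)\Big]\nnb\\
&+\z4\Big[-\f{228921}{16}+\f{229271}{144}\nf-\f{399}{8}\nf^2+\f{5}{12}\nf^3\Big]
 +\z6\Big[\f{4125}{8}-\f{2875}{24}\nf\Big]
 +B_4\Big[-\f{13}{9}+\f{2}{27}\nf\Big]\nnb\\
&+l\,\Big[-\f{1478753}{288}+\f{4719}{16}\z2+\f{6473}{6}\z3-\f{4895}{4}\z5\nnb\\
&\qquad+\nf\big(\f{997559}{1728}-\f{407}{8}\z2-\f{1376}{9}\z3+\f{470}{3}\z5\big)\nnb\\
&\qquad+\nf^2\big(-\f{73967}{5184}+\f{35}{12}\z2+\f{50}{9}\z3-5\z5\big)
 +\nf^3\big(-\f{13}{648}-\f{1}{18}\z2\big)\Big]\nnb\\
&+l^2\Big[\f{5957}{12}+44\z3-\nf\big(\f{5771}{144}+\f83\z3\big)+\f59\nf^2\Big]
 +l^3\Big[-\f{117}{4}+\f{20}{9}\nf-\f{1}{27}\nf^2\Big]\label{eq:rv}\\
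\approx{}&K_v+52489-6386.9\,\nf+166.59\,\nf^2-0.6198\,\nf^3\nnb\\
&+l\,(-4621.5+472.28\,\nf-7.977\,\nf^2-0.1114\,\nf^3)\nnb\\
&+l^2(549.31-43.282\,\nf+0.5556\,\nf^2)
 +l^3(-29.25+2.2222\,\nf-0.0370\,\nf^2),\nnb\\[1em]
r_a^{(4)}={}&K_a+\z2\Big[-\f{535243}{8}+26519\z3
 +\nf\big(\f{529379}{72}-\f{6971}{3}\z3\big)\nnb\\
&\qquad+\nf^2\big(-\f{32539}{144}+\f{682}{9}\z3\big)
 +\nf^3\big(\f53-\f89\z3\big)\Big]\nnb\\
&+\z4\Big[\f{684779}{48}-\f{226007}{144}\nf+\f{399}{8}\nf^2-\f{5}{12}\nf^3\Big]
 -\z6\Big[\f{4125}{8}-\f{2875}{24}\nf\Big]
 +B_4\Big[\f{25}{3}-\f{14}{27}\nf\Big]\nnb\\
&+l\,\Big[\f{4281179}{288}-\f{27225}{16}\z2-\f{3489}{2}\z3-\f{4895}{4}\z5\nnb\\
&\qquad+\nf\big(-\f{3413809}{1728}+\f{2497}{8}\z2+\f{2143}{18}\z3+\f{470}{3}\z5\big)\nnb\\
&\qquad+\nf^2\big(\f{363401}{5184}-\f{229}{12}\z2-\f59\z3-5\z5\big)
 +\nf^3\big(-\f{389}{648}+\f{7}{18}\z2\big)\Big]\nnb\\
&+l^2\Big[-\f{21571}{12}+44\z3+\nf\big(\f{24565}{144}-\f83\z3\big)-3\nf^2\Big]
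 +l^3\Big[\f{675}{4}-\f{44}{3}\nf+\f{7}{27}\nf^2\Big]\label{eq:ra}\\
\approx{}&K_a-42717+5923.8\,\nf-167.88\,\nf^2+0.5330\,\nf^3\nnb\\
&+l\,(8700.3-1156.6\,\nf+32.857\,\nf^2+0.0394\,\nf^3)\nnb\\
&+l^2(-1744.7+167.38\,\nf-3\,\nf^2)
 +l^3(168.75-14.667\,\nf+0.2593\,\nf^2).\nnb
\end{align}
With $\Sigma=v_Q+\sum_qv_q$, the vector singlet coefficient is
\begin{equation}
r^{(4)}_{\rm sing}=K_{\rm sing}
+l\,\Big[v_Q\Sigma\,\big(\f{33}{4}-\f12\nf\big)\big(-\f{20}{9}+\f{50}{3}\z3\big)
+\Sigma^2\big(-\f{55}{72}+\f53\z3\big)\Big].
\label{eq:rs}
\end{equation}
The constants $K$ are not calculated here. They are polynomials in $\nf$
(and, for the singlet, in the charges) whose coefficients are rational
combinations of $1$, $\z3$, $\z5$, $\z3^2$ and $\z7$.

\bigskip
We now derive these formulae, starting from the RG structure of the OPE.
Let $\Pi$ be the transverse correlator, normalized by
$r=4\pi\,{\rm Im}\,\Pi$. Its quartic part is~\cite{CS,CK94}
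\begin{equation}
P\equiv4\pi^2(q^2)^2\,\Pi\big|_{m^4}=C_G\,G+C_Q\,W+C_m\,m^4 ,
\label{eq:ope}
\end{equation}
where $G=4\pi^2\langle G_{\mu\nu}^2\rangle$ and
$W=4\pi^2\langle m\bar QQ\rangle$ are minimally subtracted perturbative
condensates. The coefficient functions depend only on $a$ and
$L=\ln(-\mu^2/q^2)$. All mass logarithms reside in $G$ and $W$.

A dot will denote $\mu^2\,{\rm d}/{\rm d}\mu^2$ and a prime
$\partial/\partial a$. We write $\dot a=a\beta$, $\dot m=m\gamma_m$ and
$D=a\beta\,\partial_a$, with $\beta=-\sum\beta_ia^{i+1}$ and
$\gamma_m=-\sum\gamma_ia^{i+1}$. The condensates obey~\cite{CS,CK94}
\begin{equation}
\dot W=3g\,m^4,\qquad
\dot G=-a\beta'\,G+4a\gamma_m'\,W-3ag'\,m^4 ,
\label{eq:rgo}
\end{equation}
where $g=\sum g_ia^i$ is the vacuum anomalous dimension, normalized to
$g_0=1$. The coefficients are~\cite{CK94,vac,MMS}
\begin{align}
&\beta_0=\f{11}{4}-\f16\nf,\quad \beta_1=\f{51}{8}-\f{19}{24}\nf,\quad
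\beta_2=\f{2857}{128}-\f{5033}{1152}\nf+\f{325}{3456}\nf^2,\nnb\\
&\gamma_0=1,\quad\gamma_1=\f{101}{24}-\f{5}{36}\nf,\quad
\gamma_2=\f{1249}{64}-\big(\f{277}{216}+\f56\z3\big)\nf-\f{35}{1296}\nf^2,\nnb\\
&g_1=\f43,\quad g_2=\f{313}{72}-\f23\z3-\f{5}{12}\nf,\nnb\\
&g_3=\f{14251}{1296}-\f{77}{2}\z3+\f{19}{6}\z4+\f{1975}{54}\z5
-\nf\big(\f{4109}{1944}+\f{35}{54}\z3+\f{16}{9}\z4\big)
-\nf^2\big(\f{341}{1458}-\f29\z3\big).
\end{align}
Since $\dot P=0$, Eq.~(\ref{eq:rgo}) implies
\begin{align}
\partial_LC_G&=(-D+a\beta')\,C_G,\qquad
\partial_LC_Q=-DC_Q-4a\gamma_m'\,C_G,\nnb\\
\partial_LC_m&=-(D+4\gamma_m)\,C_m-3g\,C_Q+3ag'\,C_G .
\label{eq:rgc}
\end{align}

It is convenient to introduce the Euclidean counterpart of $r_4/x^2$,
\begin{equation}
e=\sum_ka^ke_k(l)=m^{-4}\,\partial_LP\big|_{L=0}.
\end{equation}
By RG invariance each further derivative $\partial_L$ acts on $e$ as
$\delta=-D-4\gamma_m+(1-2\gamma_m)\partial_l$. On the cut $L=i\pi$, and
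Taylor expansion gives
\begin{equation}
r_4=\frac{{\rm Im}\,P}{\pi s^2}
=x^2\Big(e-\z2\,\delta^2e+\f34\z4\,\delta^4e-\ldots\Big).
\label{eq:cont}
\end{equation}
The last term shown starts at $a^4$, and the omitted ones start later. For
$k\le3$, $e_k$ equals $r^{(k)}$ with the $\z2$ terms deleted.

The condensates are required to three and two loops, respectively. Their
values at $l=0$ are taken from~\cite{MMS} and~\cite{BNP,CK94}, and the
logarithms follow from Eq.~(\ref{eq:rgo}):
\begin{align}
W/m^4={}&3-3l+a\,(10-10l+6l^2)\nnb\\
&+a^2\Big[w_2-\big(\f{2059}{24}-2\z3-\f{15}{4}\nf\big)l
 +\big(47-\f53\nf\big)l^2-\big(\f{27}{2}-\f13\nf\big)l^3\Big],\nnb\\
w_2={}&\f{5705}{72}+19\z3+3\z4-\f23B_4-\nf\big(\f{15}{4}+\f83\z3\big),\nnb\\
G/m^4={}&-a\,(18-16l+6l^2).
\label{eq:cond}
\end{align}

At $L=0$ we expand $C_G=\sum u_ka^k$, $C_Q=\sum c_ka^k$ and
$C_m=\sum d_ka^k$. The gluonic coefficient is common to the non-singlet
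channels. For three colors it is~\cite{Har,BHS}
\begin{equation}
u_1=\f1{12},\qquad u_2=\f7{72},\qquad
u_3=-\f{1847}{3456}+\f58\z3+\nf\big(-\f{59}{1296}+\f{7}{72}\z3\big).
\end{equation}
The other coefficients up to two loops are~\cite{CGS,CK94}
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &c_0&c_1&c_2&d_0&d_1\\\hline
q&0&0&-1+\f43\z3&0&0\\
v&2&\f23&\f{95}{9}+\f43\z3-\f{5}{27}\nf&-3&-\f{64}{3}+16\z3\\
a&-2&-\f{14}{3}&-\f{287}{9}+\f43\z3+\f{23}{27}\nf&-3&\f{104}{3}-32\z3
\end{array}
\end{equation}
Let $\sigma_k$ and $\rho_k$ be the coefficients of $a^k$ in
$\partial_LC_G$ and $\partial_LC_Q$ at $L=0$. By Eq.~(\ref{eq:rgc}) the
first non-vanishing ones are
\begin{align}
\sigma_3&=\beta_0u_2-\beta_1u_1=-\f{19}{72}+\f{43}{864}\nf,\qquad
\sigma_4=2\beta_0u_3-2\beta_2u_1,\nnb\\
\rho_2&=\beta_0c_1+4u_1,\qquad
\rho_3=2\beta_0c_2+\beta_1c_1+4u_2+8\gamma_1u_1,\nnb\\
\rho_4&=3\beta_0c_3+2\beta_1c_2+\beta_2c_1+4u_3+8\gamma_1u_2+12\gamma_2u_1 .
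\label{eq:rho}
\end{align}

The three-loop constant $c_3$ was calculated directly in~\cite{Har,BHS}.
Here it is recovered from results for the correlator. Let $p_2$ be the
coefficient of $a^2$ in $P/m^4$ at $L=l=0$. Equations~(\ref{eq:ope}),
(\ref{eq:rgc}) and (\ref{eq:cond}) give
\begin{align}
p_2={}&d_2+c_0w_2+10c_1+3c_2-18u_1,\nnb\\
e_3(0)={}&3\rho_3+10\rho_2+(2\beta_0+4)d_2+(\beta_1+4\gamma_1)d_1+4\gamma_2d_0\nnb\\
&-3(c_3+g_1c_2+g_2c_1+g_3c_0)+3(g_1u_2+2g_2u_1).
\label{eq:extract}
\end{align}
We take $p_2^v$ from~\cite{CHKS}, $p_2^a$ from~\cite{HS} and $e_3(0)$
from~\cite{CHK}, while $p_2^q$ is derived in Eq.~(\ref{eq:res}) below:
\begin{align}
p_2^q={}&-\f{67}{6}+8\z3,\nnb\\
p_2^v={}&\f{97}{72}+\f{1009}{3}\z3+8\z4-\f{350}{3}\z5-\f43B_4
 -\nf\big(\f{83}{108}+\f{112}{9}\z3\big),\nnb\\
p_2^a={}&\f{2971}{72}-\f{2389}{9}\z3-8\z4-\f{770}{9}\z5+\f43B_4
 -\nf\big(\f{149}{108}-\f{104}{9}\z3\big),\nnb\\
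e_3^q(0)={}&-\f{9707}{144}+25\z3+\f{50}{3}\z5
 +\nf\big(\f{457}{108}-\f{22}{9}\z3\big),\nnb\\
e_3^v(0)={}&-\f{1264093}{432}+\f{64123}{18}\z3-\f{13285}{9}\z5
 +\nf\big(\f{130009}{648}-\f{1672}{9}\z3+10\z4+\f{440}{9}\z5\big)\nnb\\
 &+\nf^2\big(-\f{463}{972}+\f{28}{27}\z3\big),\nnb\\
e_3^a(0)={}&\f{221269}{48}-\f{20147}{6}\z3-\f{2225}{3}\z5
 +\nf\big(-\f{200923}{648}+\f{5002}{27}\z3-10\z4+\f{1040}{27}\z5\big)\nnb\\
 &+\nf^2\big(\f{2995}{972}-\f{20}{27}\z3\big).
\end{align}
Solving Eq.~(\ref{eq:extract}) one finds
\begin{align}
d_2^q&=-\f{20}{3}+4\z3,\nnb\\
d_2^v&=-\f{4655}{24}+\f{883}{3}\z3+2\z4-\f{350}{3}\z5
 +\nf\big(\f{787}{108}-\f{64}{9}\z3\big),\nnb\\
d_2^a&=\f{24737}{72}-\f{2083}{9}\z3-2\z4-\f{770}{9}\z5
 +\nf\big(-\f{1235}{108}+\f{56}{9}\z3\big),\nnb\\
c_3^q&=\f{127}{54}+\f{88}{9}\z3-\f{50}{9}\z5
 -\nf\big(\f{323}{648}+\f{2}{27}\z3\big),\nnb\\
c_3^v&=\f{12368}{81}-\f{1316}{27}\z3+\f{445}{9}\z5
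 +\nf\big(-\f{2717}{324}+\f{100}{27}\z3-\f{10}{3}\z5\big)-\f{13}{972}\nf^2,\nnb\\
c_3^a&=-\f{33733}{81}+\f{1732}{27}\z3+\f{445}{9}\z5
 +\nf\big(\f{10583}{324}-\f{10}{27}\z3-\f{10}{3}\z5\big)-\f{389}{972}\nf^2 .
\label{eq:c3}
\end{align}
The massive constant $B_4$ has dropped out of $d_2$, as it must for a
massless propagator, and $\z4$ has dropped out of $c_3$.
Equation~(\ref{eq:rho}) now yields
\begin{align}
\rho_2^q={}&\f13,\qquad \rho_2^v=\f{13}{6}-\f19\nf,\qquad
\rho_2^a=-\f{25}{2}+\f79\nf,\nnb\\
\rho_3^q={}&-\f{83}{36}+\f{22}{3}\z3+\nf\big(\f{13}{54}-\f49\z3\big),\nnb\\
\rho_3^v={}&\f{131}{2}+\f{22}{3}\z3-\nf\big(\f{557}{108}+\f49\z3\big)+\f{5}{81}\nf^2,\nnb\\
\rho_3^a={}&-\f{3635}{18}+\f{22}{3}\z3+\nf\big(\f{227}{12}-\f49\z3\big)-\f{23}{81}\nf^2,\nnb\\
\rho_4^q={}&\f{15727}{576}+\f{601}{6}\z3-\f{275}{6}\z5
 +\nf\big(-\f{13679}{2592}-\f{145}{18}\z3+\f{25}{9}\z5\big)
 +\nf^2\big(\f29+\f1{27}\z3\big),\nnb\\
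\rho_4^v={}&\f{1235363}{864}-\f{6887}{18}\z3+\f{4895}{12}\z5
 +\nf\big(-\f{876551}{5184}+\f{1414}{27}\z3-\f{470}{9}\z5\big)\nnb\\
 &+\nf^2\big(\f{847}{192}-\f{50}{27}\z3+\f53\z5\big)+\f{13}{1944}\nf^3,\nnb\\
\rho_4^a={}&-\f{3391945}{864}+\f{9877}{18}\z3+\f{4895}{12}\z5
 +\nf\big(\f{2892001}{5184}-\f{2035}{54}\z3-\f{470}{9}\z5\big)\nnb\\
 &+\nf^2\big(-\f{111187}{5184}+\f{5}{27}\z3+\f53\z5\big)+\f{389}{1944}\nf^3 .
\end{align}

The mass logarithms can now be read off. Iterating Eq.~(\ref{eq:rgc})
gives $\partial_L^3C_Q=6\beta_0^2\rho_2a^4+\order{a^5}$ and
$\partial_L^3C_G=\order{a^5}$. Therefore
\begin{align}
\bar\rho&\equiv{\rm Im}\,C_Q/\pi
 =\rho_2a^2+\rho_3a^3+(\rho_4-\pi^2\beta_0^2\rho_2)\,a^4+\order{a^5},\nnb\\
\bar\sigma&\equiv{\rm Im}\,C_G/\pi=\sigma_3a^3+\sigma_4a^4+\order{a^5}.
\label{eq:bar}
\end{align}
The $l$ dependence of $r_4/x^2$ is that of
$(\bar\rho\,W+\bar\sigma\,G)/m^4$. With Eq.~(\ref{eq:cond}),
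\begin{align}
r^{(4)}(l)-r^{(4)}(0)={}&
-l\,\Big[\big(\f{2059}{24}-2\z3-\f{15}{4}\nf-18\z2\beta_0^2\big)\rho_2
 +10\rho_3+3\rho_4-16\sigma_3\Big]\nnb\\
&+l^2\Big[\big(47-\f53\nf\big)\rho_2+6\rho_3-6\sigma_3\Big]
 -l^3\big(\f{27}{2}-\f13\nf\big)\rho_2 .
\end{align}
These are the logarithmic terms of Eqs.~(\ref{eq:rq})--(\ref{eq:ra}).

In the vector singlet case each current couples to at least three gluons,
so that all three coefficient functions start at $a^3$. Then
Eq.~(\ref{eq:extract}) reduces to $r^{(3)}=-3c_3$, and the only logarithm
in fourth order is $-3l\,(3\beta_0c_3+4u_3)$. Inserting
$r^{(3)}=v_Q\Sigma\,(-\f{20}{9}+\f{50}{3}\z3)$ from~\cite{CHK} and
$u_3=\Sigma^2(\f{55}{864}-\f{5}{36}\z3)$ from~\cite{BHS} gives the
logarithm in Eq.~(\ref{eq:rs}).

\bigskip
Let us turn to the terms without logarithms. Powers of $\pi$ arise both
from the continuation~(\ref{eq:cont}) and from the Euclidean coefficient
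$e_4(0)$. For the former, let $f_k$ be the coefficient of $a^k$ in
$\delta e$ at $l=0$. For $k\le3$ these involve only known orders:
\begin{align}
&f_1^q=0,\quad f_2^q=-1,\quad
 f_3^q=\f{171}{4}-60\z3+\nf\big(-\f{13}{6}+\f83\z3\big),\nnb\\
&f_1^v=-24,\quad f_2^v=-256+\f{22}{3}\nf,\qquad
 f_1^a=24,\quad f_2^a=206-\f{22}{3}\nf,\nnb\\
&f_3^v=-\f{42803}{12}+1004\z3+\nf\big(\f{1415}{6}-40\z3\big)
 +\nf^2\big(-\f{59}{27}+\f89\z3\big),\nnb\\
&f_3^a=\f{50765}{12}-2150\z3+\nf\big(-\f{4931}{18}+\f{320}{3}\z3\big)
 +\nf^2\big(\f{67}{27}-\f{16}{9}\z3\big).
\end{align}
Through $a^4$ the logarithms in $\delta e$ are those of
$W\partial_L^2C_Q/m^4$, where
$\partial_L^2C_Q=2\beta_0\rho_2a^3+(3\beta_0\rho_3+2\beta_1\rho_2+4\sigma_3)a^4$.
The coefficients of $a^4l^0$ in $\delta^2e$ and $\delta^4e$ are thus
\begin{align}
h_2={}&(3\beta_0+4)f_3+(2\beta_1+4\gamma_1)f_2+(\beta_2+4\gamma_2)f_1\nnb\\
&-9\beta_0\rho_3-(6\beta_1+32\beta_0)\rho_2-12\sigma_3,\nnb\\
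h_4={}&(\beta_0+4)(2\beta_0+4)(3\beta_0+4)\,f_1 .
\end{align}

By Eq.~(\ref{eq:rgc}) the only unknown in $e_4(0)$ is the combination
$(3\beta_0+4)d_3-3c_4$. Both $d_3$ and $c_4$ are given by four-loop
massless propagators, for which the following is known~\cite{nopi}. Work
in $4-2\epsilon$ dimensions with the $G$-scheme measure, which leads to
the same renormalized results as $\msbar$, and define
\begin{equation}
\hat\zeta_3=\z3+\f32\epsilon\,\z4-\f52\epsilon^3\z6,\qquad
\hat\zeta_5=\z5+\f52\epsilon\,\z6 .
\end{equation}
Then every massless propagator integral with at most four loops is, up to
$\order{\epsilon}$, a linear combination of $1$, $\hat\zeta_3$,
$\hat\zeta_5$, $\hat\zeta_3^2$ and $\z7$ whose coefficients are
polynomials in $1/\epsilon$ with rational coefficients. This includes
lower-loop integrals multiplied by the poles of counterterms, because
$1/\epsilon$ is itself a one-loop integral in this scheme.

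Following~\cite{nopi}, delete the even zeta values in all renormalization
constants and put hats on the odd ones. This operation respects sums and
products, and it leaves the bare coefficient functions unchanged. The new
constants therefore define finite coefficient functions. At $\epsilon=0$
these equal the $\msbar$ ones with the even zeta values deleted, and the
same holds for the anomalous dimensions through four loops.

The two schemes differ by a finite renormalization, which is the
$\epsilon^0$ part of the hatted counterterms. The simple pole of
$\ln Z_m$ is $-\sum\gamma_ia^{i+1}/((i+1)\epsilon)$, and that of the
counterterm added to $W$ is $-3m^4\sum g_ia^i/((i+1)\epsilon)$. To the
order needed $\z3$ occurs at most in double poles and $\z5$ only in simple
poles, so that only simple poles leave a finite part. With
$\nabla=\f32\z4\,\partial/\partial\z3+\f52\z6\,\partial/\partial\z5$ and
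the four-loop coefficient $\gamma_3$ of~\cite{gm4}, the mass and the
condensate of the new scheme are
\begin{align}
\tilde m^4&=m^4(1+z_3a^3+z_4a^4),\qquad
\tilde W=W+y\,m^4,\qquad y=y_2a^2+y_3a^3,\nnb\\
z_3&=\f43\nabla\gamma_2=-\f53\nf\z4,\nnb\\
z_4&=\nabla\gamma_3
 =\big(\f{265}{9}-\f{2137}{96}\nf+\f{25}{48}\nf^2+\f1{72}\nf^3\big)\z4
 +\big(-\f{1375}{16}+\f{2875}{144}\nf\big)\z6,\nnb\\
y_2&=-\nabla g_2=\z4,\qquad
y_3=-\f34\nabla g_3=\big(\f{693}{16}+\f{35}{48}\nf-\f14\nf^2\big)\z4
 -\f{9875}{144}\z6 .
\label{eq:shift}
\end{align}
The coupling changes by $\order{a^5}$ and $G$ by $\order{a^2}$. Neither
change affects $e_4$.

The five-loop coefficient $g_4$ also enters $e_4$. In the new scheme the
vacuum anomalous dimension is defined by
$3\tilde g\,\tilde m^4=[3g+(D+4\gamma_m)y]\,m^4$. Hence $\tilde g_4$ is
free of $\pi$ if and only if the $\pi$-dependent part of $g_4$ equals
\begin{equation}
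\big(\f{124511}{576}-\f{50867}{1728}\nf-\f{179}{288}\nf^2+\f1{18}\nf^3\big)\z4
+\big(-\f{632375}{1728}+\f{27125}{864}\nf\big)\z6 .
\end{equation}
This is indeed the result of the five-loop calculations~\cite{vac,MMS},
which also provides a check of Eq.~(\ref{eq:shift}).

In the new scheme $\partial_LC_G$, $\partial_LC_Q$ and $\partial_LC_m$
are therefore free of $\pi$ through $a^4$. In $e_4(0)$ the constants $\pi$
and $B_4$ can come only from $\tilde m^4$ and from the $a^2$ term
$w_2+y_2$ of $\tilde W$. Adding the continuation terms we arrive at
\begin{equation}
r^{(4)}(0)=K-\z2\,h_2+\f34\z4\,h_4+z_4e_0+z_3e_1+\rho_2\big(4\z4-\f23B_4\big),
\end{equation}
where $(e_0,e_1)=(0,0)$, $(-6,-22)$ and $(6,10)$ for $q$, $v$ and $a$, and
$K$ has the form stated above. For the vector singlet only $K$ survives.
This completes the derivation of Eqs.~(\ref{eq:rq})--(\ref{eq:rs}).

\bigskip
For $r_q$ the highest power of $\nf$ can be calculated without the OPE.
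This supplies $p_2^q$ and tests the fourth order result. As
in~\cite{BBB}, one massive loop is inserted into a chain of massless
ones. The mass-dependent part of this loop is proportional to
$\int_0^1{\rm d}\xi\,\xi(1-\xi)\ln[1+m^2/(\xi(1-\xi)k^2)]$, with Euclidean
gluon momentum $k$. Its Mellin transform $M(u)$ multiplies the Borel
function $S(u)$ of the massless Adler function~\cite{Borel}:
\begin{align}
4\pi^2\Delta\Pi_q&=a^2\sum_{j\ge0}(j+1)(\beta_0a\,\partial_w)^j
\int\frac{{\rm d}u}{2\pi i}\,M(u)\,e^{u(l+L)+w(L+5/3)}\,
\frac{S(u+w)}{u+w}\bigg|_{w=0},\nnb\\
M(u)&=\frac{\pi\,\Gamma(2-u)^2}{u\sin(\pi u)\,\Gamma(4-2u)},\qquad
S(u)=\frac{32}{3(2-u)}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-u)^2]^2}.
\label{eq:mb}
\end{align}
Here $0<{\rm Re}\,u<1$ and $\beta_0\to-\nf/6$. The term $j=0$ is the
complete mass dependence in $\order{a^2}$. The quartic part comes from the
pole at $u=2$. With $u=2+t$,
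\begin{align}
\frac{P}{m^4}&=-a^2\sum_{j}(j+1)\mathop{\rm Res}_{t=0}\,
(\beta_0a\,\partial_w)^j\,
\frac{1+\order{t^3}}{t^2(1+t/2)}\,e^{t(l+L)+w(L+5/3)}\,
\frac{\phi(t+w)}{t+w}\bigg|_{w=0},\nnb\\
\phi(t)&=1+\big(4\z3-\f{23}{6}\big)t+(9-6\z3)\,t^2
+\big(7\z3+10\z5-\f{67}{4}\big)t^3+\ldots
\label{eq:res}
\end{align}
For $j=0$ this gives the value of $p_2^q$ used above. Taking the imaginary
part amounts to a factor $\sin(\pi(t+w))/\pi$ at $L=0$. The term $j=1$
then reproduces the $\nf$ term of $r_q^{(3)}$ in~\cite{CHK}. The term
$j=2$ reproduces all explicit $\nf^2$ terms of Eq.~(\ref{eq:rq}), and it
fixes
\begin{equation}
K_q\big|_{\nf^2}=\f{1489}{324}-\f{28}{27}\z3-5\z5\approx-1.836 .
\label{eq:Kq}
\end{equation}

\bigskip
The same input sums the mass logarithms to all orders. Let
$H=H_{-1}/a+H_0+H_1a+\ldots$ solve $(D+4\gamma_m)H=3g$, that is,
\begin{align}
H_{-1}&=-\frac{3}{4-\beta_0},\qquad
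H_0=-1-\frac{4\gamma_1-\beta_1}{4}\,H_{-1},\nnb\\
H_1&=-\frac{3g_2+4\gamma_1H_0+(4\gamma_2-\beta_2)H_{-1}}{4+\beta_0}.
\end{align}
By Eq.~(\ref{eq:rgo}) the combinations $W-Hm^4$ and
$\beta G-4\gamma_mW+3gm^4$ are independent of $\mu$~\cite{CS}. At $l=0$
they take the form $m^4J_Q(a)$ and $m^4J_G(a)$, with
\begin{equation}
J_Q=-\frac{H_{-1}}{a}+3-H_0+(10-H_1)\,a+\order{a^2},\qquad
J_G=3+16a+\order{a^2}.
\end{equation}
Evaluate both invariants once at $\mu^2=s$ and once at $\mu=m_0\equiv
m(m_0)$, where $l=0$ and the coupling is $a_0$. This determines the
$l$-dependent parts $\Delta W$ and $\Delta G$ of the condensates and leads
to
\begin{align}
r_4&=x^2\sum_ka^kr^{(k)}(0)
 +\frac{\bar\rho\,\Delta W+\bar\sigma\,\Delta G}{s^2},\nnb\\
\Delta W&=m_0^4J_Q(a_0)-m^4J_Q(a),\nnb\\
\Delta G&=\big[m_0^4J_G(a_0)-m^4J_G(a)+4\gamma_m(a)\,\Delta W\big]/\beta(a).
\label{eq:resum}
\end{align}
These relations hold to all orders in perturbation theory.

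Now count $al$ as a quantity of order one. Then $\Delta W$ and $\Delta G$
are of order $m^4/a$. The terms of $J_Q$ and $J_G$ given above fix them up
to errors of order $a^2m^4$ and $am^4$, respectively. Together with
Eq.~(\ref{eq:bar}) and the constants $r^{(k)}(0)$, $k\le3$, of~\cite{CHK},
Eq.~(\ref{eq:resum}) therefore gives $r_4/x^2$ up to $\order{a^4}$ at
fixed $al$. In other words, it contains all terms $a^nl^k$ with
$k\ge n-3$. By comparison, the error of the fixed order result starts
with $a^4l^3$. The highest tower, for example, is
\begin{equation}
x^2\,\frac{3\rho_2\,a}{4-\beta_0}\Big[(1+\beta_0al)^{1-4/\beta_0}-1\Big].
\end{equation}

\bigskip
In the sextic term $r_6$ mass logarithms appear already in first order,
and the tower $a^nl^n$ modifies the Born coefficient itself. In the
Euclidean OPE each loop yields at most one logarithm. The leading
logarithms are thus fixed by tree level coefficients and one-loop mixing,
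with vanishing condensates at $\mu=m$.

For flavor matrices $M$ and $N$ define
\begin{equation}
X_i(M,N)=(4\pi^2)^2\big\langle(\bar\psi\,\Omega_iM\psi)(\bar\psi\,\Omega_iN\psi)\big\rangle,
\qquad
\Omega_{1,\ldots,4}=\gamma_\mu T^A,\ \gamma_\mu\gamma_5T^A,\ \gamma_\mu,\ \gamma_\mu\gamma_5 .
\end{equation}
For a current with diagonal charge matrix $v$, the tree level OPE in
dimension six is~\cite{SVZ,BNP,JM}
\begin{equation}
P_6\equiv4\pi^2(-q^2)^3\,\Pi\big|_{m^6}
=b\,m^2W+\frac a4\Big[-8X_i(v,v)-\frac{16}{9}X_1(v^2,1)\Big].
\label{eq:ope6}
\end{equation}
For the vector current $i=2$ and $b=-\f83v_Q^2$. For the axial current
$i=1$ and $b=\f43v_Q^2$. The mixed quark-gluon condensate has a vanishing
tree level coefficient in both cases.

The one-loop evolution is
\begin{align}
\dot X_i(M,N)={}&-a\Big\{\sum_j\Gamma^0_{ij}X_j(M,N)+\eta_i\,X_1(MN,1)\nnb\\
&\quad+\frac{\delta_{i1}}{6}\big[{\rm tr}M\,X_1(N,1)+{\rm tr}N\,X_1(M,1)\big]\Big\}
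+6\kappa_i\,M_QN_Q\,m^2W,
\label{eq:rg6}
\end{align}
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\Gamma^0=\begin{pmatrix}-\f98&\f58&0&\f13\\ \f58&-\f98&\f13&0\\
0&\f32&0&0\\ \f32&0&0&0\end{pmatrix},\qquad
\eta=\begin{pmatrix}-\f1{18}\\-\f1{18}\\ \f13\\ \f13\end{pmatrix},\qquad
\kappa=\begin{pmatrix}-\f49\\ \f49\\-\f13\\ \f13\end{pmatrix}.
\end{equation}
The curly bracket is the known mixing among four-quark operators through
gluon exchange and penguin diagrams~\cite{SVZ,fourq}. The last term arises
when two $Q$ lines are closed into a tadpole. The scalar component of the
Fierz transform of the operator is $\kappa_iM_QN_Q(\bar QQ)^2$. Either
factor may be contracted, and by Eq.~(\ref{eq:rgo}) the contraction
contributes $3m^3/(4\pi^2)$. The Fierz transform has no tensor component,
so the mixed condensate is not generated. The system~(\ref{eq:rg6}),
together with $\dot W=3m^4$, is therefore closed.

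For the non-singlet part the terms with ${\rm tr}\,v$ are dropped and
${\rm tr}\,v^2=1$, with $v_Q=1$ for $r_Q$ and $v_Q=0$ for $r_q$. Collect
$X_i(v,v)$, $X_i(v^2,1)$ and $X_i(1,1)$ in a vector $X$ with twelve
components. Write the square bracket of Eq.~(\ref{eq:ope6}) as $CX$, and
Eq.~(\ref{eq:rg6}) as $\dot X=-a\Gamma X+6\bar\kappa\,m^2W$. Setting
$\tau=-al$, $W=3m^4\omega(\tau)/a$ and $X=m^6\chi(\tau)/a^2$, the RG
equations become
\begin{equation}
\big[(1-\beta_0\tau)\partial_\tau-\lambda\big]\omega=1,\qquad
\big[(1-\beta_0\tau)\partial_\tau-\Lambda\big]\chi=18\,\bar\kappa\,\omega,
\end{equation}
where $\lambda=4-\beta_0$ and $\Lambda=6-2\beta_0-\Gamma$. The solution
vanishing at $\tau=0$ is
\begin{equation}
\omega=E(\lambda),\qquad
\chi=18\,\frac{E(\Lambda)-E(\lambda)}{\Lambda-\lambda}\,\bar\kappa,\qquad
E(\lambda)=\frac{(1-\beta_0\tau)^{-\lambda/\beta_0}-1}{\lambda}.
\end{equation}
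The quotient is an entire function of $\Lambda$, so it is defined for any
matrix. To leading logarithmic accuracy
$s^3r_6={\rm d}P_6/{\rm d}\ln(-q^2)$ at $-q^2=s$. This gives the all-order
result
\begin{equation}
r_6=x^3\Big\{3b+\big(\f92\,C\bar\kappa-6b\big)E(\lambda)
-\f92\,C\,(\beta_0+\Gamma)\,\frac{E(\Lambda)-E(\lambda)}{\Lambda-\lambda}\,\bar\kappa\Big\}.
\label{eq:r6}
\end{equation}

Its expansion through $\tau^4$ requires $C\Gamma^n\bar\kappa$ for
$n\le3$. Using $\Gamma^0\kappa=-2\kappa$ one finds
$C\Gamma^n\bar\kappa=\mp\f{32}{9}(-2)^nv_Q^2+\f{32}{81}k_n$, with the upper
sign for the vector current, and
\begin{align}
r_Q:\quad&k_0=2,\quad k_1=-\f{77}{18}+\f13\nf,\quad
k_2=\f{6235}{648}-\f{215}{216}\nf+\f1{18}\nf^2,\nnb\\
&k_3=-\f{225319}{11664}+\f{3517}{1296}\nf-\f7{36}\nf^2+\f1{108}\nf^3,\nnb\\
r_q:\quad&k_0=0,\quad k_1=\f13,\quad k_2=-\f{251}{216}+\f16\nf,\quad
k_3=\f{4525}{1296}-\f79\nf+\f7{108}\nf^2 .
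\end{align}
The leading logarithms of the sextic terms are then
\begin{align}
r_{q,6}/x^3={}&-\f{8}{27}\tau^2+\big(-\f{773}{729}+\f{8}{243}\nf\big)\tau^3
+\big(-\f{27905}{8748}+\f{109}{486}\nf-\f1{243}\nf^2\big)\tau^4+\ldots,\nnb\\
r^{(v)}_{Q,6}/x^3={}&-8+\f{32}{9}\tau+\big(\f{974}{81}-\f43\nf\big)\tau^2
+\big(\f{78172}{2187}-\f{4039}{729}\nf\big)\tau^3\nnb\\
&+\big(\f{32163497}{314928}-\f{43082}{2187}\nf+\f{2731}{8748}\nf^2\big)\tau^4+\ldots,\nnb\\
r^{(a)}_{Q,6}/x^3={}&4+\f{104}{9}\tau+\big(\f{1298}{81}+\f43\nf\big)\tau^2
+\big(\f{51928}{2187}+\f{3089}{729}\nf\big)\tau^3\nnb\\
&+\big(\f{9961073}{314928}+\f{27388}{2187}\nf-\f{1805}{8748}\nf^2\big)\tau^4+\ldots
\end{align}
The terms of order $\tau$ and $\tau^2$ agree with the two- and three-loop
correlators of~\cite{CHKS,HS}, whose sextic terms were not used as input.
In $r_{q,6}$ the highest power of $\nf$ in each order shown agrees with
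the pole of Eq.~(\ref{eq:mb}) at $u=3$.

\bigskip
We finally consider the size of the new quartic terms.
Table~\ref{tab:num} uses the running couplings and masses of Table~1
in~\cite{CHK}. Without $K$, the fourth order terms shift $r^{(v)}_{Q,4}$ by
$2.6\cdot10^{-4}$ for charm at 6~GeV and by $1.0\cdot10^{-3}$ for bottom at
14~GeV. The scale variations quoted in~\cite{CHK} for these two cases are
$\pm5\cdot10^{-4}$ and $\pm1.6\cdot10^{-3}$. For charm the logarithms alone
amount to a quarter of the entire third order term.

\begin{table}
\begin{center}
\begin{tabular}{|l|ccc|rrrr|rr|}
\hline
 &$\sqrt s$&$\alpha_s$&$m$&$a^0$&$a^1$&$a^2$&$a^3$&$a^4$, logs&$a^4$, const.\\\hline
$c$, vector&6&0.200&0.803&$-6$&$-1.40$&0.66&1.20&0.31&0.49\\
$b$, vector&14&0.165&3.50&$-6$&$-1.16$&0.42&0.59&0.08&0.19\\
$t$, vector&500&0.0952&152&$-6$&$-0.67$&0.14&0.10&0.006&0.017\\
$t$, axial&500&0.0952&152&$6$&$0.30$&$-0.25$&$-0.12$&$-0.011$&$-0.011$\\\hline
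\end{tabular}
\caption{\label{tab:num}Contributions to $r_{Q,4}/x^2$, with energies and
masses in GeV. The last column is $a^4[r^{(4)}(0)-K]$.}
\end{center}
\end{table}

In third order the $\pi$-dependent terms dominate the vector channel: for
$\nf=4$ one has $r_v^{(3)}(0)\approx3777$, of which the $\pi$-free part is
about $-50$. This does not bound $K$. In the $\nf^2$ term of $r_q^{(4)}(0)$,
for instance, Eq.~(\ref{eq:Kq}) nearly cancels the $\pi$-dependent part.
The last column of the table should thus not be read as an estimate of the
full constant.

\subsubsection*{Summary}

The quartic mass corrections to $R_{\rm had}$ have been extended beyond
third order. In order $\alpha_s^4$ all mass logarithms and all
$\pi$-dependent terms are given by Eqs.~(\ref{eq:rq})--(\ref{eq:rs}).
Equation~(\ref{eq:resum}) sums three towers of logarithms and makes the
third order prediction valid at any fixed $\alpha_s\ln(m^2/s)$ in the
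perturbative region. For the sextic corrections Eq.~(\ref{eq:r6}) sums the
leading logarithms to all orders.

The $\alpha_s^4m^4/s^2$ coefficient is not yet complete. In each channel
it lacks the $\pi$-free part of $(3\beta_0+4)d_3-3c_4$, which requires a
calculation of four-loop massless propagators. The axial singlet
contribution has not been considered.

\subsubsection*{Remark}

The algebra in this paper was done by hand, with the checks described in
the text. The constants in Eq.~(\ref{eq:c3}) were extracted from
Eq.~(\ref{eq:extract}) and have not been compared with the direct
calculations~\cite{Har,BHS}.

\end{document}
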